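\documentclass[12pt,fleqn]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{observations}[theorem]{Observations}
\newenvironment{proof}[1][Proof]{\trivlist\item[\hskip\labelsep{\it #1.}]}%
{\hspace*{\fill}$\Box$\endtrivlist}
\newcommand{\GL}{{\rm GL}}

\begin{document}
\title{An elementary proof of the unicity of\\ real Picard--Vessiot fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two real Picard--Vessiot fields for the same differential module are isomorphic
if they carry orderings which agree on the base field. We derive this theorem of
Crespo, Hajto and van der Put from the Artin--Lang homomorphism theorem and linear
algebra alone. The isomorphism is obtained by specializing a matrix twice, with no
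regard for the differentiation. Two examples show where the hypotheses enter.
\end{abstract}

\section{Introduction}

Let $K$ be a real differential field whose field of constants $k$ is real closed.
Fix a differential module $M$ over $K$, given by an equation $y'=Ay$ with $A$ a
$d\times d$-matrix over $K$. A field $L\supset K$ is called a
{\it Picard--Vessiot field} for $M/K$ if:\\
(a) $L$ is a differential field extension of $K$,\\
(b) some $F\in\GL_d(L)$, a {\it fundamental matrix}, satisfies $F'=AF$,\\
(c) the entries of $F$ generate the field $L$ over $K$,\\
(d) every constant of $L$ lies in $k$.\\

Picard--Vessiot fields which are real, that is, which can be ordered, exist by
\cite{CHS}. Their unicity is the main theorem of \cite{CHP1}, and it is the result
that we prove again here. (The assumption $K\neq k$ of that paper is not needed.)

\begin{theorem}
Let $L_1$ and $L_2$ be real Picard--Vessiot fields for $M/K$, provided with total
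orderings that have the same restriction to $K$. Then $L_1$ and $L_2$ are
isomorphic over $K$ as differential fields.
\end{theorem}

\begin{remarks}{\rm
(1). The condition on the orderings is also necessary, since an isomorphism
transports any ordering of $L_1$ to $L_2$.

(2). The proofs in \cite{CHP1} and \cite{CHP2} pass to the real closure of $K$,
translate the problem into fibre functors and torsors by means of Deligne's theory
\cite{De}, and end by trivializing a Galois cocycle. Kamensky and Pillay \cite{KP}
obtain a more general theorem from the model theory of differentially closed fields
and definable groupoids. A third proof can be assembled from Dyckerhoff's results on
Picard--Vessiot rings \cite{Dy}; we compare it with ours in \S 3.
}\hfill$\Box$
\end{remarks}

Our proof uses no Galois group, no tensor product and no structure theory of
Picard--Vessiot rings. Let $X$ be a $d\times d$-matrix of indeterminates, and write
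$E[X]$ for the polynomial ring in its entries over a field $E$. Let $U$ and $V$ be
$d\times d$-matrices over two, possibly unrelated, field extensions of $E$. We call
$V$ a {\it specialization of $U$ over $E$} if
\[
p(U)=0\ \Longrightarrow\ p(V)=0\qquad\mbox{for all }p\in E[X].
\]
No differentiation is involved in this notion.

Apart from the existence of real closures, {\it we quote only one result}, the
Artin--Lang homomorphism theorem. It is the form of the real Nullstellensatz on
which \cite{CHP1} also relies, stated over an ordered base field.

\begin{proposition}[{\rm \cite{La}, Ch.~XI, Thm.~3.1}]
Let $E\subset E_1$ be an extension of ordered fields, and let $R\supset E$ be a real
closed field inducing the ordering of $E$. Then every finitely generated
$E$-subalgebra of $E_1$ has an $E$-algebra homomorphism to $R$.
\end{proposition}

(The reference takes for $R$ a real closure of $E$. Any $R$ as above contains one.)
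Applying this to the algebra $E[U,1/\det U]$ gives the form that we use:
\begin{equation}\label{AL}
\mbox{\it every $U\in\GL_d(E_1)$ has a specialization over $E$ in $\GL_d(R)$.}
\end{equation}

All the differential algebra in the proof is contained in the next statement, in
which orderings play no role.

\begin{theorem}
Let $L_1,L_2$ be Picard--Vessiot fields for $M/K$ with fundamental matrices
$F_1,F_2$. Let $\Omega$ be any field containing $L_2$, let $Z\in\GL_d(\Omega)$, and
let $C\in\GL_d(k)$ be a specialization of $Z$ over $k$. If $F_2Z$ is a
specialization of $F_1$ over $K$, then so is $F_2C$.
\end{theorem}

Its proof expands a polynomial relation in a basis over $k$. This device comes from
Kolchin's proof that the differential Galois group is algebraic (\cite{Ko}; see
\cite{Ka}, Ch.~V). There $Z$ is a matrix of constants in a differential extension
field. Here $\Omega$ is just a field and $Z$ need not be constant, so (\ref{AL}) can
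be applied directly. The idea that maps of fields, without their differentiations,
suffice for unicity is already present in \cite{CHP1} and is explicit in \cite{KP}.

\section{The proof of Theorem 1.1}

\subsection{Linear independence over the constants}

The following lemma is a version of the classical Wronskian criterion. We include
the usual argument.

\begin{lemma}
Let $L$ be a differential field with field of constants $k$, and let $\Omega$ be any
field containing $L$. If $e_1,\dots,e_m\in L$ are linearly independent over $k$,
then the linear system
\[
e_1^{(n)}w_1+\cdots+e_m^{(n)}w_m=0\qquad(n=0,1,2,\dots)
\]
has no solution $w\neq0$ in $\Omega^m$.
\end{lemma}

\begin{proof}
The coefficients lie in $L$. So if there is a nonzero solution in $\Omega^m$, there
is one in $L^m$. Choose such a $w\in L^m$ with as few nonzero coordinates as
possible, scaled so that one coordinate is $1$. Differentiating equation $n$ and
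subtracting equation $n+1$ shows that $w'$ is a solution. It has fewer nonzero
coordinates than $w$, so $w'=0$ and $w\in k^m$. Now equation $0$ contradicts the
independence of the $e_i$.
\end{proof}

\subsection{Specialization to a constant matrix}

Let $D$ be the derivation of $K[X]$ which extends the differentiation of $K$ and
satisfies $DX=AX$. If $F$ is a $d\times d$-matrix over a differential ring extension
of $K$ and $F'=AF$, then
\begin{equation}\label{chain}
p(F)'=(Dp)(F)\qquad\mbox{for all }p\in K[X].
\end{equation}
Indeed, this holds for $p\in K$ and for the entries of $X$, and it is preserved under
sums and products.

\begin{proof}[Proof of Theorem 1.4]
Let $p\in K[X]$ satisfy $p(F_1)=0$. By (\ref{chain}), $(D^np)(F_1)=0$ for all
$n\geq0$. Since $F_2Z$ is a specialization of $F_1$ over $K$, it follows that
$(D^np)(F_2Z)=0$ for all $n\geq 0$.

Let $T$ be a second matrix of indeterminates, and extend the differentiation of
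$L_2$ to $L_2[T]$ by $T'=0$. Choose a basis $e_1,\dots,e_m$ of the $k$-vector space
spanned by the coefficients of the polynomial $p(F_2T)\in L_2[T]$. Then
\[
p(F_2T)=\sum_{i=1}^m e_i\,q_i(T)\qquad\mbox{with }q_i\in k[T].
\]
We differentiate this identity $n$ times. Since $(F_2T)'=A\,F_2T$, formula
(\ref{chain}) gives
\[
(D^np)(F_2T)=\sum_{i=1}^m e_i^{(n)}q_i(T).
\]
Substituting $T=Z$ yields $\sum_i e_i^{(n)}q_i(Z)=0$ for all $n\geq0$. The field of
constants of $L_2$ is $k$, so Lemma 2.1 shows that every $q_i(Z)$ is zero. As $C$ is
a specialization of $Z$ over $k$, every $q_i(C)$ is zero as well. Hence
$p(F_2C)=\sum_i e_i\,q_i(C)=0$.
\end{proof}

\subsection{The final step}

Let $L_1,L_2$ be as in Theorem 1.1, with fundamental matrices $F_1,F_2$ as in (b) and
(c). Let $\Omega$ be a real closure of the ordered field $L_2$.\\

\noindent{\it Construction of the map}. The fields $L_1$ and $\Omega$ induce the same
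ordering on $K$. By (\ref{AL}), applied to $(E,E_1,R)=(K,L_1,\Omega)$, the matrix
$F_1$ has a specialization $Y\in\GL_d(\Omega)$ over $K$. Put $Z=F_2^{-1}Y$. The real
closed field $k$ has only one ordering, so (\ref{AL}) also applies to
$(E,E_1,R)=(k,\Omega,k)$. It gives a specialization $C\in\GL_d(k)$ of $Z$ over $k$.
By Theorem 1.4, the $K$-algebra homomorphism
\[
\phi:K[F_1]\rightarrow K[F_2],\qquad p(F_1)\mapsto p(F_2C),
\]
is well defined. Both $F_1$ and $F_2C$ satisfy $F'=AF$, so $\phi$ commutes with
differentiation by (\ref{chain}).\\

\noindent{\it The map is bijective}. For $j=1,2$ and $n\geq0$, consider the finite
dimensional $K$-vector space
\[
W_j(n)=\{\,p(F_j)\mid p\in K[X],\ \deg p\leq n\,\}.
\]
Since $C\in\GL_d(k)$, the substitution $X\mapsto XC$ permutes the polynomials of
degree $\leq n$. Thus $\phi$ maps $W_1(n)$ onto $W_2(n)$, and
$\dim W_1(n)\geq\dim W_2(n)$. The hypotheses are symmetric in $L_1$ and $L_2$, so the
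opposite inequality holds too. Therefore $\phi:W_1(n)\rightarrow W_2(n)$ is bijective
for every $n$, and $\phi$ is an isomorphism $K[F_1]\rightarrow K[F_2]$. By (c), it
extends to a $K$-linear isomorphism of differential fields $L_1\rightarrow L_2$.
\hfill$\Box$

\section{Comments and Examples}

The shortest route to Theorem 1.1 that we could extract from the literature uses the
rings $R_j=K[F_j,1/\det F_j]$. In \cite{Dy}, \S 2, it is shown that:\\
(i) each $R_j$ is differentially simple (by descent from the case of algebraically
closed constants),\\
(ii) the constants of $R_2\otimes_KR_1$ form a finitely generated $k$-algebra $B$,
and $R_2\otimes_kB\cong R_2\otimes_KR_1$,\\
(iii) ${\rm Spec}(B)$ represents the functor of differential isomorphisms between
$R_1$ and $R_2$.\\
One can then finish by mapping $R_2\otimes_KR_1$ to a real closed field and applying
Proposition 1.3 to the image of $B$.

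The proof in \S 2 needs the same real algebra, but none of the statements (i)--(iii).
The dimension count takes the place of (i). Of the proof of (ii), only the argument
with a shortest relation remains, as Lemma 2.1. The matrix $C$ is in effect a
$k$-point of the scheme in (iii), but that scheme is never constructed.

\begin{observations}{\rm
(1). The orderings served only to produce $Y$ and $C$. Let $K$ be any differential
field of characteristic zero, with field of constants $k$. Suppose that the
Picard--Vessiot fields $L_1,L_2$ embed over $K$, as fields, into a field $\Omega$ in
which $k$ is existentially closed. This means that a finite system of polynomial
equations over $k$ which is solvable in $\Omega$ is solvable in $k$. Then one may take
$Y=F_1$. Hilbert's basis theorem, applied to the relations of $(Z,1/\det Z)$ over $k$,
provides $C$. The rest of \S 2.3 is unchanged, so $L_1\cong L_2$. This recovers the
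linear case of the unicity theorem of \cite{KP}. It includes the classical unicity
for algebraically closed $k$.

(2). The argument also applies to an integrable system $\partial_jy=A_jy$ with several
commuting derivations, an extension already noted in \cite{CHP1}. One introduces
derivations $D_j$ of $K[X]$ with $D_jX=A_jX$, and uses all higher partial derivatives
of the $e_i$ in Lemma 2.1 and in \S 2.2.
}\hfill$\Box$
\end{observations}

\noindent{\bf Examples}. In both examples $K=\mathbb{R}(z)$ with $z'=1$. They display
the polynomials $q_i$ of \S 2.2, which $C$ has to satisfy.\\

\noindent(1). The equation $y'=\frac{1}{2z}y$ is taken from \cite{CHP1}. Let
$L_j=K(t_j)$ with $t_1^2=z$ and $t_2^2=\varepsilon z$, where $\varepsilon=\pm1$. The
relation $p=X^2-z$ of $F_1=t_1$ gives
\[
p(t_2T)=z\cdot(\varepsilon T^2-1).
\]
For $\varepsilon=1$ one finds $C=\pm1$. For $\varepsilon=-1$ there is no $C$, although
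both fields are real. Here the first specialization in \S 2.3 fails: $z$ is negative
in every real closure of $L_2$, so $p$ has no zero $Y$ there.\\

\noindent(2). For $j=1,2$ and $c_j\in\mathbb{R}^*$, let $L_j=K(u_j,v_j)$ be the
function field of the conic $u_j^2+v_j^2=c_j$ over $K$, with $u_j'=-v_j$ and
$v_j'=u_j$. Put
\[
A=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
F_j=\begin{pmatrix}u_j&-v_j\\v_j&u_j\end{pmatrix}.
\]
Since $L_j(\sqrt{-1})\cong\mathbb{C}(z,e^{\sqrt{-1}\,z})$, the field $L_j$ has no new
constants, and it is a Picard--Vessiot field for $y'=Ay$. It is real precisely when
$c_j>0$. The relation $p=X_{11}^2+X_{21}^2-c_1$ of $F_1$ gives
\[
p(F_2T)=c_2(T_{11}^2+T_{21}^2)-c_1 .
\]
If both fields are real, the scalar matrix $C=\sqrt{c_1/c_2}$ yields an isomorphism.
If only one of them is real, this polynomial has no real zero, and the fields are not
isomorphic.

\end{document}
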